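\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\G}{\mathcal{G}}

\title{Short Proofs for Fair Division Among Couples and Small Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the division of indivisible goods among groups whose members share a bundle but value it differently. G\"olz and Yaghoubizade showed how to compute a fractionally Pareto optimal allocation that is PROP$i$ for the $i$-th member of every group. We prove this theorem by a short induction. The induction needs only the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution, and the algorithm solves a single linear program.

We also give a combinatorial proof of their theorem that two couples have a balanced EF1 allocation. It finds such an allocation in an explicit list of $O(m^2)$ candidates, where $m$ is the number of goods.
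\end{abstract}

\section{Introduction}
Three bands rent a rehearsal room together and have to divide next season's evenings. An evening goes to one band, and all of its members benefit from it, though not equally: the singer Ines likes weekends, whereas her drummer Jonas would rather play on Mondays. Each musician hopes for evenings worth a third of the whole season by their own standards. Since evenings cannot be cut up, they may have to settle for \emph{proportionality up to $k$ goods (PROP$k$)}, which means that $k$ more evenings would bring them to this share.

The main theorem of G\"olz and Yaghoubizade~\cite{GY} says that the bands can do quite well. However the members of each group are ordered, one can efficiently find an allocation that is PROP1 for all first members, PROP2 for all second members, and so on, and that is also \emph{fractionally Pareto optimal (fPO)}.

Their proof analyzes an iterative-rounding algorithm. The algorithm solves a sequence of linear programs while maintaining the remaining goods, the remaining agents, the allowed assignments, and the partial bundles. A lemma on basic feasible solutions shows that it makes progress, and an invariant shows that the programs stay feasible. Pareto optimality comes from a characterization by weighted welfare, which they derive from the separating hyperplane theorem. This leads us to ask:
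\begin{quote}
\emph{Does the full theorem have a direct proof that needs none of this apparatus?}
\end{quote}

\subsection{Our Techniques and Results}
In Section~\ref{sec:prop}, we give such a proof, including fPO and the polynomial running time. The key is to prove a more general statement: \emph{every} fractional allocation can be rounded so that the $i$-th member of each group loses at most $i$ goods' worth of utility. This statement does not mention proportional shares, so we can delete a good and apply induction. The induction takes the place of the algorithm's state, its invariant, and the analysis of basic feasible solutions. Pareto optimality then follows by comparing with one more fractional allocation, without welfare weights or duality.

In Section~\ref{sec:ef1}, which is independent of Section~\ref{sec:prop}, we turn to the other general existence theorem of~\cite{GY}: two couples always have a balanced allocation that is \emph{envy-free up to one good (EF1)}. The original proof rounds a linear program through several cases. We replace both the program and the cases by a parity argument, which also gives a strongly polynomial algorithm.

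\subsection{Related Work}
The closest work is~\cite{GY}, whose rounding builds on Shmoys and Tardos~\cite{ST}; we know of no other proof of its main theorem. We keep one idea from that proof, namely to compare an agent's index with the total amount of fractional goods held by her group. Moving along a solution of a linear system, while ignoring constraints that can no longer fail, is the method of Beck and Fiala~\cite{BF}. Rounding errors that grow with the index of the constraint appear in Beck and Spencer~\cite{BS}. Preserving fPO by rounding inside the support is also standard; Aziz, Moulin, and Sandomirskiy~\cite{AMS} use it for individuals.

For large groups, discrepancy theory gives asymptotically better bounds on proportionality~\cite{MS,MM,SSCK}. These bounds have unspecified constants and do not address fPO, so they do not imply the theorem proved here.

For two groups, we take two ideas from Kyropoulou, Suksompong, and Voudouris~\cite{KSV}: pairing the goods by one agent's ranking, which is also used in~\cite{GY}, and coloring each allocation by an agent who rejects it. Bu et al.~\cite{Bu} combine such a coloring with Lov\'asz's topological bound to obtain EF1 for two couples with monotone valuations, and they give a polynomial-time algorithm for additive ones. Alipour and Jafari~\cite{AJ} obtain balanced EF1 for up to five monotone agents. The coloring fact that we need is a case of Payan's theorem~\cite{Payan} that no Cayley graph of $\mathbb{Z}_2^p$ has chromatic number three. We prove this case in full using winding numbers, as Krebs and Sankar~\cite{KS} do in greater generality. Our contribution in Section~\ref{sec:ef1} is to observe that pairing the goods produces such a graph.

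\section{Preliminaries}
We use the notation of~\cite{GY}. There are a set $M$ of $m$ goods and a set $\G$ of $n\ge 2$ nonempty groups. The $i$-th member of group $g$ is called $(g,i)$ and has an additive valuation $u_{gi}$, with $u_{gi}(\alpha)\ge 0$ for each good $\alpha$. In claims about running time, all numbers are rational.

A \emph{fractional allocation} is a nonnegative vector $x\in\mathbb{R}^{M\times\G}$ with $\sum_{g}x_{\alpha g}=1$ for each $\alpha$. Its \emph{support} is the set of its positive entries. For any vector $x\in\mathbb{R}^{M\times\G}$, we write $u_{gi}(x)=\sum_{\alpha}x_{\alpha g}\,u_{gi}(\alpha)$. An \emph{allocation} is a partition $\{B_g\}_{g\in\G}$ of $M$, which we identify with its $0/1$ vector. An allocation is
\begin{itemize}
\item \emph{PROP$k$} for $(g,i)$ if $u_{gi}(B_g\cup S)\ge u_{gi}(M)/n$ for some set $S\subseteq M\setminus B_g$ of at most $k$ goods;
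\item \emph{EF1} for $(g,i)$ if, for each group $h$, we have $u_{gi}(B_g)\ge u_{gi}(B_h\setminus S)$ for some set $S$ of at most one good (and simply EF1 if this holds for all agents);
\item \emph{fPO} if no fractional allocation is at least as good for all agents and better for one; and
\item \emph{balanced} if its bundle sizes differ by at most one.
\end{itemize}

The following textbook facts are the only results that we cite without proof. They serve only to bound the running time.
\begin{proposition}[{\cite[Chapters 3 and 13]{Schrijver}}]\label{prop:textbook}
In polynomial time, one can find an optimal solution of a feasible and bounded rational linear program, and a nonzero integer solution of a homogeneous rational linear system with more unknowns than equations.
\end{proposition}

\section{Proportionality}\label{sec:prop}

\subsection{Rounding a Fractional Allocation}
Call an allocation $\{B_g\}_{g\in\G}$ a \emph{rounding} of the fractional allocation $x$ if
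\begin{enumerate}
\item[(a)] $\alpha\in B_g$ only if $x_{\alpha g}>0$, and
\item[(b)] each agent $(g,i)$ has $u_{gi}(B_g\cup S)\ge u_{gi}(x)$ for some set $S\subseteq M$ of at most $i$ goods.
\end{enumerate}
If a group holds $w$ units of goods in total, Condition~(b) is automatic for its members from index $w$ on. This leaves fewer agents to worry about than there are goods, and each split good gives us one degree of freedom.

\begin{lemma}\label{lem:round}
Every fractional allocation $x$ has a rounding, which can be found in polynomial time.
\end{lemma}
\begin{proof}
We use induction on the size of the support of $x$, over all instances. If there are no goods, there is nothing to prove.

\paragraph{Case 1: some good $\alpha$ goes entirely to a group $g$.}
Delete $\alpha$, round the rest of $x$ by induction, and add $\alpha$ to $B_g$. For a member of $g$, restoring $\alpha$ adds $u_{gi}(\alpha)$ to both sides of~(b). For everyone else, it changes neither side.

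\paragraph{Case 2: every good is split.}
Let $w_g=\sum_{\alpha}x_{\alpha g}$, and call agent $(g,i)$ \emph{critical} if $i<w_g$. An agent who is not critical satisfies~(b) in every allocation. Indeed, her group holds at most $i$ units in total and at most one unit of each good, so her $i$ favorite goods are worth at least $u_{gi}(x)$.\footnote{If $i\ge m$, take $S=M$. Otherwise, let $S$ be her $i$ favorite goods and $\tau\ge0$ the smallest of their values. Then $u_{gi}(x)=\tau w_g+\sum_{\alpha}x_{\alpha g}(u_{gi}(\alpha)-\tau)\le \tau i+\sum_{\alpha\in S}(u_{gi}(\alpha)-\tau)=u_{gi}(S)$.} A group with $w_g>0$ has fewer than $w_g$ critical agents, and the other groups have none. Hence, there are fewer than $\sum_g w_g=m$ critical agents.

For each good $\alpha$, choose two groups that hold a positive share of it, and transfer an amount $t_\alpha\in\mathbb{R}$ from one to the other. Requiring that no critical agent's utility changes imposes fewer than $m$ homogeneous linear equations on the $m$ unknowns $t_\alpha$, so there is a solution $t\neq 0$. Perform the transfers $\lambda t$, increasing $\lambda$ from $0$ until some positive share first drops to zero. The resulting fractional allocation $x'$ has its support strictly inside that of $x$, and it gives each critical agent the same utility as $x$. By induction, $x'$ has a rounding. This is also a rounding of $x$: it satisfies~(a), it satisfies~(b) for the critical agents, and (b) is automatic for the others.

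\paragraph{Running time.}
Each step shrinks the support and makes one recursive call, so there are at most $mn$ steps. The coefficients of each linear system are $0$ or $\pm u_{gi}(\alpha)$. By Proposition~\ref{prop:textbook}, we can thus find an integer $t$ whose encoding length is polynomial in that of the valuations alone. If $x_{\alpha g}$ is the share that drops to zero, then $\lambda=x_{\alpha g}/|t_\alpha|$, so the step multiplies a common denominator of the shares by $|t_\alpha|$. All shares therefore keep polynomial length.
\end{proof}

\subsection{Almost Proportional and Efficient Allocations}
We obtain the main theorem by applying the lemma once.

\begin{theorem}[G\"olz and Yaghoubizade~\cite{GY}]\label{thm:main}
For any number of groups of any sizes, one can compute in (weakly) polynomial time an allocation that is fPO and is PROP$i$ for each agent $(g,i)$.
\end{theorem}
\begin{proof}
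Let $x$ maximize $\sum_{g,i}u_{gi}(x)$ among the fractional allocations with $u_{gi}(x)\ge u_{gi}(M)/n$ for all agents. This linear program is bounded, and the equal split is feasible for it. Let $y=\{B_g\}_{g\in\G}$ be a rounding of $x$. Both steps take polynomial time, by Proposition~\ref{prop:textbook} and Lemma~\ref{lem:round}. By~(b), with $S\setminus B_g$ in place of $S$, the allocation $y$ is PROP$i$ for each $(g,i)$.

Suppose that a fractional allocation $z$ is at least as good as $y$ for all agents and better for one. By~(a), $x-\varepsilon y\ge0$ for small $\varepsilon>0$, so $x+\varepsilon(z-y)$ is a fractional allocation. It is at least as good as $x$ for all agents and better for one. It is thus feasible for the linear program and has a larger objective value than $x$, a contradiction.
\end{proof}

If fPO is not required, we can round the equal split and solve no linear program at all. The proof also yields a lottery. In Case~2, both $t$ and $-t$ are valid directions, and $x$ lies between the two resulting choices of $x'$. Choosing between them at random so that the mean is $x$, we obtain a random allocation that is exactly proportional in expectation and always satisfies Theorem~\ref{thm:main}.

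\section{EF1 for Two Couples}\label{sec:ef1}
Now let there be two groups, $f$ and $s$, with four agents in total. Sort the goods from best to worst for agent $(f,1)$, and append up to three worthless goods so that their number is $2p$ with $p$ \emph{odd}. Call $\{2j-1,2j\}$ the $j$-th \emph{pair}, and call an allocation \emph{paired} if each group gets one good from every pair.

As observed in~\cite{KSV}, a paired allocation is EF1 for $(f,1)$: she values her good from pair $j$ at least as much as the other group's good from pair $j+1$, so it suffices to remove their good from pair~$1$. Discarding the worthless goods preserves EF1. It also leaves the allocation balanced, because at most one pair mixes a real good with an appended one.

It remains to satisfy the other three agents. Let $\sigma_j$ be the operation on paired allocations that exchanges the two goods in every pair \emph{except} the $j$-th. These operations commute, and each is its own inverse.

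\begin{lemma}\label{lem:swap}
For each paired allocation $X$, each $j$, and each agent, at least one of $X$ and $\sigma_jX$ is EF1 for this agent.
\end{lemma}
\begin{proof}
Outside of pair $j$, the two allocations split the goods into the same two sets, but hand them out in opposite ways. In one of the two, the agent's group gets the set that she weakly prefers. There, removing the other group's good from pair $j$ leaves her without envy.
\end{proof}

\begin{theorem}[Existence due to~\cite{GY}]\label{thm:ef1}
Two groups with four agents in total have a balanced EF1 allocation, which can be found with $O(m^3)$ elementary operations.
\end{theorem}
\begin{proof}
Suppose that no paired allocation is EF1. Number the agents other than $(f,1)$ as $0,1,2$, and let $c(X)$ be one for whom $X$ is not EF1. By Lemma~\ref{lem:swap}, $c(\sigma_jX)-c(X)\equiv\pm1\pmod 3$. Call this sign the \emph{weight} of the step from $X$ to $\sigma_jX$.

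Fix a paired allocation $X_0$. For an ordering $\pi$ of $1,\dots,p$, walk from $X_0$ by applying $\sigma_1,\dots,\sigma_p$ in the order $\pi$. Each pair is exchanged $p-1$ times, an even number, so the walk returns to $X_0$. Its total weight $W(\pi)$ has three properties:
\begin{enumerate}
\item[(A)] $W(\pi)$ is odd, since it is a sum of $p$ signs.
\item[(B)] Reversing $\pi$ negates $W(\pi)$, since the same walk is then traversed backward.
\item[(C)] Swapping two neighbors in $\pi$ preserves $W(\pi)$. Indeed, this replaces two consecutive steps from some $X$ to some $Z$ by two other steps from $X$ to $Z$. Either way, their total weight lies in $\{-2,0,2\}$ and is congruent to $c(Z)-c(X)$ modulo $3$, which determines it.
\end{enumerate}
Since $\binom p2$ swaps of neighbors reverse $\pi$, (B) and (C) give $W(\pi)=0$, contradicting~(A).

The first walk visits at most $p$ allocations, and each swap brings in at most one more. The contradiction involves only these allocations, so one of them is EF1. We can list and test all $p+\binom p2$ candidates with $O(m)$ operations each.
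\end{proof}

\section{Conclusion}
The proportionality theorem of~\cite{GY} follows from one linear program and an induction with two cases, and the theorem for two couples follows from reversing a walk of odd length. Neither argument settles the conjecture from~\cite{GY} that any number of couples has a PROP1 allocation. Our rounding lemma credits an agent with nothing that her group gains after she stops being critical, and it would be interesting to see whether accounting for these gains gives a better bound.

\end{document}
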